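\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}

\newcommand{\Cr}{{\mathfrak C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}

\begin{document}

\title{Rays and souls without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in any complete open manifold of nonnegative sectional curvature the set of critical points of infinity is connected, and has arbitrarily small neighborhoods diffeomorphic to the manifold. In positive curvature it is the set of souls, and is a strong deformation retract. In nonnegative curvature it need not be locally connected, even for a plane. We compute the radius of the ball of souls in every rotationally symmetric plane of nonnegative curvature. We also show that the set of critical points of infinity of a von Mangoldt plane has at most two components, which answers a question of Belegradek, Choi and Innami.
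\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be an {\it open manifold}, by which we mean a connected, complete, noncompact Riemannian manifold. Call $q\in M$ a {\it critical point of infinity\/} if for every $v\in T_qM$ there is a ray $\g$ from $q$ with $\langle v,\dot\g(0)\rangle\ge 0$. These points form a closed set $\Cr=\Cr(M)$. If $\sec\ge0$, then $\Cr$ contains the {\it set of souls}, which is the union of the submanifolds produced by the Cheeger--Gromoll construction~\cite{CG} from all possible basepoints; see~\cite[Proposition 3.7]{Men} and the proof of~\cite[Lemma 1]{Mae}.

Belegradek, Choi and Innami~\cite{BCI} studied the set $\Cr_m:=\Cr(M_m)$, where $M_m$ is $\R^2$ with a smooth complete metric $dr^2+m^2(r)\,d\theta^2$ and origin $o$; see also~\cite{Choi}. The curvature of $M_m$ is $G_m=-m''/m$, and $M_m$ is called {\it von Mangoldt\/} when $G_m$ is non-increasing. Their main result~\cite[Theorems 1.3 and 1.7]{BCI} concerns the case $G_m\ge 0$. It says that $\Cr_m$ coincides with the set of souls and is a closed ball about $o$, whose radius $R_m$ is positive exactly when $\int_1^\infty m^{-2}<\infty$, and finite exactly when $m'(\infty)<\frac12$. Under the additional von Mangoldt assumption it also gives an equation for $R_m$.

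We remove the symmetry and the restriction on dimension from the qualitative part of this result, and the von Mangoldt assumption from the quantitative part.

\begin{thm}\label{thm: main}
Let $M$ be an open manifold with $\sec\ge0$, and let $o\in M$.
\begin{enumerate}
\item[\textup{(i)}] Every neighborhood of $\Cr$ contains an open neighborhood $V$ of $\Cr$ such that the inclusion $V\to M$ is a homotopy equivalence, and some diffeomorphism $M\to V$ is the identity near $\Cr$. In particular, $\Cr$ is connected, and the inclusion $\Cr\to M$ induces an isomorphism in \v Cech cohomology.
\item[\textup{(ii)}] If $\Cr$ is compact, then $\Cr=\bigcap_i D_i$, where the $D_i$ are smoothly embedded copies of the closed normal disk bundle of a soul, and $D_{i+1}\subset\operatorname{int}D_i$.
\item[\textup{(iii)}] $\Cr$ is compact if and only if $\lim_{t\to\infty}d(\g(t),\s(t))/t<\sqrt2$ for any two rays $\g,\s$ from $o$.
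\item[\textup{(iv)}] If every ray contains a point at which all sectional curvatures are positive, then $\Cr$ is the set of souls, and it is a strong deformation retract of $M$.
\end{enumerate}
\end{thm}

Thus when the soul is a point and $\Cr$ is compact, $\Cr$ is a nested intersection of closed disks, that is, a cellular set in the sense of~\cite{Bro}. Since an open manifold of positive curvature is diffeomorphic to $\R^n$, part (iv) has the following consequence.

\begin{cor}
In any open manifold of positive sectional curvature the set of souls is contractible and locally contractible.
\end{cor}

For $M_m$ the condition in (iii) reads $m'(\infty)<\frac12$. Part (iii) is close to known results on Busemann functions, rays and the ideal boundary~\cite{Shi, Kas, Men}, and the point of the theorem lies in the other parts. The set of souls should not be confused with Yim's space of souls~\cite{Yim}, which is all of $M$ when the soul is a point.

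One would like $\Cr$ to be a deformation retract whenever $\sec\ge 0$. This is false, so the neighborhoods in (i) and (ii) cannot be dispensed with.

\begin{thm}\label{thm: comb}
There is a smooth complete metric of nonnegative curvature on $\R^2$ for which $\Cr$ is compact and not locally connected. In particular, $\Cr$ is not a retract of any of its neighborhoods.
\end{thm}

Since $\Cr(M\times N)=\Cr(M)\times N$ for a closed manifold $N$, products with spheres give such examples in every higher dimension. The other conclusion of (iv) also needs a hypothesis; see Example~\ref{ex: product}. We do not know whether $\sec\ge0$ forces the set of souls itself to be connected.

We now return to $M_m$. For $x>0$ let $T(x)\in(0,\infty]$ be the total change of $\theta$ along a half-geodesic that starts tangent to the parallel $r=x$. If $m'(x)>0$ and $m(r)>m(x)$ for all $r>x$, then
\begin{equation}\label{form: T}
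T(x)=\int_x^\infty\frac{m(x)\,dr}{m(r)\sqrt{m^2(r)-m^2(x)}},
\end{equation}
and otherwise $T(x)=\infty$.

\begin{thm}\label{thm: radius}
Suppose that $G_m\ge 0$.
\begin{enumerate}
\item[\textup{(i)}] A point $q\ne o$ lies in $\Cr_m$, or equivalently is a soul, if and only if $T(r(q))\le\pi$.
\item[\textup{(ii)}] If $0<R_m<\infty$, then $R_m$ is the only solution of $T(x)=\pi$.
\item[\textup{(iii)}] If $R_m<\infty$, then $m'(R_m)>\frac12$, so $R_m$ is smaller than every solution of $m'(r)=\frac12$.
\end{enumerate}
\end{thm}

For von Mangoldt planes this is proved in~\cite{BCI} by means of the description of the cut locus in~\cite{Ele, Tan}. No such description is available here, and we use an inequality between turn angles instead (Lemma~\ref{lem: turn}).

If a von Mangoldt plane has some negative curvature, then $\Cr_m$ can be disconnected, and~\cite[Section 1]{BCI} asks whether it can have more than two components. It cannot.

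\begin{thm}\label{thm: two}
Let $M_m$ be a von Mangoldt plane whose curvature is negative somewhere, and suppose that $\Cr_m$ is neither $\{o\}$ nor $M_m$. Then the equation $T(x)=\pi$ has exactly two solutions $R<R'$, and
\[
\Cr_m=\{r\le R\}\cup\{r\ge R'\}.
\]
Hence $\Cr_m$ has at most two components for every von Mangoldt plane.
\end{thm}

The idea behind Theorem~\ref{thm: main} is that $\Cr$ consists of the points at which one cannot decrease all Busemann functions by a common positive amount. So $\Cr$ is an analogue of the weak Pareto set of a family of convex functions. Connectedness and contractibility of such sets in linear spaces is a classical topic~\cite{Pel, Luc}, and our Lyapunov function is modeled on the merit function of~\cite{TFY}. The functions $F_y$ below are close to those used by Wu~\cite{Wu}, and the vector field is built as in the critical point theory of Grove and Shiohama~\cite{GS}.

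{\bf Structure of the paper.}
Section~\ref{sec: notations} fixes notation and lists the results that we quote. Theorem~\ref{thm: main} is proved in Section~\ref{sec: flow}, and the plane of Theorem~\ref{thm: comb} is built in Section~\ref{sec: comb}. Theorems~\ref{thm: radius} and~\ref{thm: two} are proved in Sections~\ref{sec: nneg} and~\ref{sec: vm}, which are independent of the two preceding sections.

\section{Notations and conventions}\label{sec: notations}

Geodesics have unit speed, unless they are written as $t\mapsto\exp(tv)$. A {\it segment\/} is a geodesic that realizes the distance between its endpoints. For $v\in T_pM$ set
\[
H(v):=\max\{\langle v,\dot\g(0)\rangle : \g\text{ is a ray from }p\}.
\]
A limit of rays is a ray, so $H$ is upper semicontinuous on $TM$. By definition, $p\in\Cr$ if and only if $H\ge 0$ on $T_pM$.

The {\it Busemann function\/} of a ray $\g$ is the $1$-Lipschitz function $b_\g(x)=\sup_{t\ge0}\,(t-d(x,\g(t)))$. Let $\mathcal B$ be the set of Busemann functions of all rays in $M$. For any $b\in\mathcal B$ and $p\in M$ there is a ray $\s$ from $p$ with $b(\s(t))=b(p)+t$. We call any such ray an {\it asymptote\/} of $b$; for example, $\g$ is an asymptote of $b_\g$. The Lipschitz bound gives
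\begin{equation}\label{form: asym}
b\ge b(p)+t-d(\,\cdot\,,\s(t))\ \text{ for all }t\ge 0,\quad\text{and hence}\quad b\ge b(p)+b_\s .
\end{equation}
Let $\beta_y$ be the supremum of $b_\g$ over the rays $\g$ from $y$. If $\sec\ge0$, then by~\cite{CG} every $b\in\mathcal B$ is convex, the sublevel sets of $\beta_y$ are compact, the soul with basepoint $y$ lies in $\{\beta_y\le 0\}$, and $M$ is diffeomorphic to the normal bundle of the soul.

In $M_m$ we write $r_q,\theta_q$ for the coordinates of $q\neq o$, and $\tau_q$ for the half-geodesic from $q$ through $o$. The part of $\tau_q$ beyond $o$ is the {\it opposite meridian}. Let $\ka\in[0,\pi]$ be the angle between a geodesic and $\p_r$. After a reflection, a geodesic that is not tangent to a meridian has $\dot\theta>0$, and then for some constant $c>0$
\begin{equation}\label{form: geod}
m\sin\ka=m^2\dot\theta=c,\qquad \ddot r=mm'\dot\theta^2,\qquad
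\left|\frac{d\theta}{dr}\right|=\frac{c}{m\sqrt{m^2-c^2}}.
\end{equation}
Its {\it turn angle\/} is the total change of $\theta$. We use the following results, numbered as in the arXiv version of~\cite{BCI}. They rely in part on Tanaka's work~\cite{Tan-poles, Tan}.

\begin{fact}\label{fact}\leavevmode
\begin{enumerate}
\item[\textup{(a)}] A ray in $M_m\setminus\{o\}$ has turn angle at most $\pi$ \textup{(Example 3.7)}.
\item[\textup{(b)}] The half-geodesic tangent to $r=x$ is unbounded if and only if $m'(x)>0$ and $m>m(x)$ on $(x,\infty)$. In this case \eqref{form: T} holds, and otherwise $T(x)=\infty$ \textup{(Lemmas 3.3, 3.9, 3.18, together with \eqref{form: geod})}.
\item[\textup{(c)}] $\Cr_m\ne\{o\}$ if and only if $\liminf_{r\to\infty}m>0$ and $\int_1^\infty m^{-2}<\infty$ \textup{(Lemma 3.15)}. If this integral is finite and $M_m$ is von Mangoldt or has $G_m\ge0$, then $m(\infty)=\infty$ \textup{(Lemma 3.10)}.
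\item[\textup{(d)}] In a von Mangoldt plane, $q\ne o$ lies in $\Cr_m$ if and only if $T(r_q)\le\pi$ \textup{(Lemmas 3.12, 3.14)}.
\item[\textup{(e)}] If $M_m$ is von Mangoldt, $G_m<0$ somewhere, and $\liminf_{r\to\infty}m>0$, then $\Cr_m$ contains a neighborhood of $o$ and the complement of a compact set \textup{(Theorem 1.9)}.
\end{enumerate}
\end{fact}

\section{A flow that decreases all Busemann functions}\label{sec: flow}

In this section $M$ is an open manifold with $\sec\ge0$.

\begin{lem}\label{lem: support}
Let $w\in T_pM$ be the initial vector of an asymptote of $b\in\mathcal B$.
\begin{enumerate}
\item[\textup{(1)}] If $\alpha$ is a smooth curve with $\alpha(t)=p$, and $b\circ\alpha$ is differentiable at $t$, then $(b\circ\alpha)'(t)=\langle\dot\alpha(t),w\rangle$.
\item[\textup{(2)}] $b(\exp_pv)\ge b(p)+\langle v,w\rangle$ for all $v\in T_pM$.
\end{enumerate}
\end{lem}
\begin{proof}
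Let $\s$ be the asymptote. Since $\s$ is a ray, $b(p)+1-d(\,\cdot\,,\s(1))$ is smooth near $p$, with gradient $w$ at $p$. By \eqref{form: asym} it touches $b$ from below at $p$, which gives (1). It also follows that the convex function $t\mapsto b(\exp_ptv)$ has right derivative at least $\langle v,w\rangle$ at $0$, which gives (2).
\end{proof}

For $x,y\in M$ set
\[
F_y(x):=\sup_{b\in\mathcal B}\,\bigl(b(x)-b(y)\bigr).
\]
Clearly
\begin{equation}\label{form: triangle}
|F_y(x)|\le d(x,y)\qquad\text{and}\qquad F_y(x)\le F_y(z)+F_z(x),
\end{equation}
so $F_y(x)$ is $1$-Lipschitz in each variable. As $F_y\ge\beta_y$, the sublevel sets of $F_y$ are compact, and $F_y$ attains its minimum.

\begin{lem}\label{lem: pareto}\leavevmode
\begin{enumerate}
\item[\textup{(1)}] $F_{\alpha(0)}(\alpha(a))\le\int_0^aH(\dot\alpha)\,dt$ for every smooth curve $\alpha\colon[0,a]\to M$.
\item[\textup{(2)}] $q\in\Cr$ if and only if $F_q\ge0$ on $M$.
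\item[\textup{(3)}] For every $y$, the minimum points of $F_y$ lie in $\Cr$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For each $b\in\mathcal B$ the function $b\circ\alpha$ is Lipschitz, and by Lemma~\ref{lem: support}(1) its derivative is at most $H(\dot\alpha)$ almost everywhere.

(2) Let $q\in\Cr$ and $x=\exp_qv$. There is a ray $\g$ from $q$ with $\langle v,\dot\g(0)\rangle\ge0$, and Lemma~\ref{lem: support}(2) gives $F_q(x)\ge b_\g(x)-b_\g(q)\ge0$. If $q\notin\Cr$, choose $v\in T_qM$ with $H(v)<0$. By upper semicontinuity, the curve $\alpha(t)=\exp_qtv$ has $H(\dot\alpha)<0$ for small $t$, so $F_q(\alpha(t))<0$ for small $t>0$ by (1).

(3) If $z$ minimizes $F_y$, then $F_z(x)\ge F_y(x)-F_y(z)\ge0$ for all $x$.
\end{proof}

Thus $\varphi(y):=-\min F_y$ is a nonnegative $1$-Lipschitz function whose zero set is $\Cr$. Minimizing over $x$ in \eqref{form: triangle} gives
\begin{equation}\label{form: phi}
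\varphi(z)\le\varphi(y)+F_y(z).
\end{equation}

At each $p\notin\Cr$ there is a vector with $H<0$, and any smooth extension of it has $H<0$ near $p$. Using cutoff functions we get countably many smooth vector fields $X_i$, compactly supported in $M\setminus\Cr$, such that $H(X_i)\le0$ everywhere, and at each point of $M\setminus\Cr$ some $H(X_i)$ is negative. If $a_i>0$ tend to zero fast enough, then $X=\sum a_iX_i$ is smooth and
\[
|X|\le1,\qquad X=0\ \text{ on }\Cr,\qquad H(X)<0\ \text{ on }M\setminus\Cr .
\]
Let $\Phi_t$ be the flow of $X$, which is complete. By Lemma~\ref{lem: pareto}(1),
\begin{equation}\label{form: decrease}
F_y(\Phi_ty)\le\int_0^tH\bigl(X(\Phi_sy)\bigr)\,ds\le0\qquad\text{for }t\ge0 .
\end{equation}
In view of \eqref{form: triangle} and \eqref{form: phi}, the function $\varphi$ and all the functions $F_z$ are non-increasing along the flow.

\begin{lem}\label{lem: attract}
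For any compact $A\subset M$ and open $U\supset\Cr$, we have $\Phi_t(A)\subset U$ for all sufficiently large $t$.
\end{lem}
\begin{proof}
Let $A'$ be a sublevel set of some $F_z$ that contains $A$. It is compact, and $\Phi_t(A')\subset A'$ for $t\ge0$. Choose $\e>0$ with $A'\cap\{\varphi<\e\}\subset U$. By upper semicontinuity there is $\lambda>0$ such that $H(X)\le-\lambda$ on the compact set $A'\cap\{\varphi\ge\e\}$. If $y\in A$ and $\Phi_ty\notin U$, then the orbit of $y$ stays in this set up to time $t$. So \eqref{form: phi} and \eqref{form: decrease} give $0\le\varphi(\Phi_ty)\le\varphi(y)-\lambda t$, and hence $t\le\lambda^{-1}\max_A\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
(i) For an open set $U\supset\Cr$ put
\[
V=V(U):=\{y: \Phi_ty\in U\text{ for all }t\ge0\}.
\]
Then $\Cr\subset V\subset U$, and $V$ is forward invariant. Lemma~\ref{lem: attract}, applied to a compact neighborhood of a point of $V$, shows that $V$ is open. By the same lemma and a partition of unity, there is a continuous $\ell\colon M\to[0,\infty)$ with $\Phi_{\ell(y)}y\in V$ for all $y$. The homotopy $y\mapsto\Phi_{s\ell(y)}y$, $s\in[0,1]$, maps $V$ into itself. Therefore $y\mapsto\Phi_{\ell(y)}y$ is a homotopy inverse to the inclusion $V\to M$.

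The diffeomorphism comes from a standard argument for basins of attraction; compare~\cite{Wil}. Pick a complete Riemannian metric $g'$ on $V$. The open set $U'=\{y\in V:|X(y)|_{g'}<1\}$ contains $\Cr$. Choose a smooth $f\colon V\to(0,1]$ such that $f=1$ on $U'$ and $f|X|_{g'}$ is bounded. Then $fX$ has a complete flow $\Phi'_t$ on $V$, and $\Phi'_t=\Phi_t$ on $W:=V(U')$ for $t\ge0$.

Every forward $\Phi$-orbit in $M$ enters $W$. So does every forward $\Phi'$-orbit in $V$, because $f$ has a positive lower bound on each compact arc of a forward $\Phi$-orbit in $V$. Set $\Psi(y):=\Phi'_{-t}\Phi_ty$, where $t\ge0$ is any number with $\Phi_ty\in W$. This does not depend on $t$, and one $t$ works for all points near $y$. So $\Psi\colon M\to V$ is smooth and equals the identity on $W$. It has the smooth inverse $y\mapsto\Phi_{-t}\Phi'_ty$ with $t$ large.

The closed set $\Cr$ is connected because it has a basis of connected neighborhoods. Its \v Cech cohomology is the direct limit of the groups $H^*(V)$~\cite[Section 6.6]{Spa}, and each restriction $H^*(M)\to H^*(V)$ is an isomorphism.

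(ii) Identify $M$ with the normal bundle of a soul, and let $D_1$ be a disk bundle whose interior contains $\Cr$. Given $D_i$, apply (i) to the intersection of $\operatorname{int}D_i$ with the $\frac1i$-neighborhood of $\Cr$, and let $D_{i+1}$ be the image of $D_1$ under the resulting diffeomorphism. Its interior contains $\Cr$, so the induction continues.

(iii) Let $\g,\s$ be rays from $o$. By Toponogov's theorem, the angle at $o$ in the Euclidean comparison triangle for $o$, $\g(s)$, $\s(t)$ is non-increasing in $s$ and in $t$. If $\angle_\infty$ is its infimum, then the limit in (iii) equals $2\sin(\angle_\infty/2)$. Moreover,
\begin{equation}\label{form: obtuse}
\angle_\infty\ge\tfrac\pi2\quad\Longleftrightarrow\quad d(\g(s),\s(t))\ge s\ \text{ for all }s,t\ge 0 .
\end{equation}
Indeed, the forward implication follows from the law of cosines. Conversely, the inequality on the right bounds the cosine of the comparison angle by $t/2s$, and we let $s\to\infty$ and use monotonicity.

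Suppose that \eqref{form: obtuse} holds for some pair, so that $b:=b_\g\le0$ on $\s$. Suppose also that $\Cr$ is compact. By Lemma~\ref{lem: pareto}(3), for each $y$ there is $x\in\Cr$ with $F_y(x)\le0$, and hence $b(x)\le b(y)$. So $b$ attains its minimum over $M$ at some point $x_0$. Segments from $x_0$ to $\s(t)$ subconverge to a ray, on which $b\le b(x_0)$ by convexity. Every point $x$ of this ray has $F_x\ge b-b(x)\ge0$, so the ray lies in $\Cr$. This contradicts compactness.

Conversely, suppose that points $q_n\in\Cr$ tend to infinity. By Lemma~\ref{lem: support}(2) there is a ray from $q_n$ whose Busemann function $b_n$ satisfies $b_n(o)\ge b_n(q_n)$. Let $\g_n$ be an asymptote of $b_n$ from $o$, and let $\s_n$ be a segment from $o$ to $q_n$. Then $b_{\g_n}(q_n)\le0$ by \eqref{form: asym}, so $b_{\g_n}\le0$ on $\s_n$ by convexity. This means that $d(\g_n(s),\s_n(t))\ge s$ wherever $\s_n(t)$ is defined. Passing to a limit, we get rays that satisfy \eqref{form: obtuse}.

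(iv) Let $q\in\Cr$. We claim that $\{\beta_q\le0\}=\{q\}$. Otherwise $\beta_q(\exp_qv)\le0$ for some $v\ne0$. Take a ray $\g$ from $q$ with $\langle v,\dot\g(0)\rangle\ge0$. The convex function $t\mapsto b_\g(\exp_qtv)$ is at most $0$ at $t=0,1$, and is at least $t\langle v,\dot\g(0)\rangle$ by Lemma~\ref{lem: support}(2). So it vanishes on $[0,1]$, and $v\perp\dot\g(0)$.

Let $Y$ be the parallel field along $\g$ with $Y(0)=v$. The variation $\exp_{\g(s)}\bigl(t(1-\frac sL)Y(s)\bigr)$ of $\g|_{[0,L]}$ has zero first variation of length, and its second variation is
\[
|v|^2\left(\frac1L-\int_0^L\Bigl(1-\frac sL\Bigr)^2\sec(Y,\dot\g)\,ds\right).
\]
By the curvature hypothesis this is negative for large $L$. Then for small $t>0$ we have $d(\exp_qtv,\g(L))<L$, and so $b_\g(\exp_qtv)>0$. This contradiction proves the claim. Thus $q$ is the soul with basepoint $q$, and $\Cr$ is the set of souls.

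Since $F_q\ge\beta_q$, the compact sets $N_\e=\{F_q\le\e\}$, $\e>0$, form a basis of neighborhoods of $q$. They are forward invariant. The forward orbit of any $y\in M$ is bounded, and by Lemma~\ref{lem: attract} it accumulates at some $q\in\Cr$. Hence it converges to $q$, and we set $\Phi_\infty y:=q$. If $\Phi_{t_0}y\in\operatorname{int}N_\e$, then $\Phi_ty'\in N_\e$ for all $y'$ near $y$ and all $t\in[t_0,\infty]$. So $\Phi$ is continuous on $M\times[0,\infty]$, and is a strong deformation retraction onto $\Cr$.
\end{proof}

\begin{ex}\label{ex: product}
Let $P$ be a paraboloid of revolution with vertex $o$. Every ray in $P$ runs outward along a meridian~\cite[Proposition 1.7]{Tan-poles}, so every Busemann function of $P$ is $r$ plus a constant. The Busemann functions of $P\times P$ are therefore invariant under $O(2)\times O(2)$, and $(o,o)$ is the only soul. On the other hand, $\Cr(P\times P)=(P\times\{o\})\cup(\{o\}\times P)$.
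\end{ex}

\section{A plane where $\Cr$ is not locally connected}\label{sec: comb}

We start from a smoothed cone of angle $\pi$, in which every point is a critical point of infinity. We then add curvature far out in a sequence of thin sectors. Each sector removes from $\Cr$ an interval on the meridian opposite to it.

Take a smooth concave $m$ with $m(r)=r$ near $0$ and $m(r)=\frac12(r+a)$ for $r\ge r_0$, where $a>0$. After scaling we may assume that $r_0+a=1$. Put $\rho=r+a$ and $\om=\theta/2\in\R/\pi\mathbb Z$. Outside the {\it core\/} $\{\rho\le1\}$ the metric is the flat cone metric $g_0=d\rho^2+\rho^2d\om^2$, whose geodesics we call {\it straight}. For $i\ge1$ set
\[
\e_i=10^{-i},\qquad L_i=10^3\e_i^{-2},\qquad J_i=[2\e_i,4\e_i],\qquad
\Omega_i=\{\om\in J_i,\ \rho\ge L_i\}.
\]
We have
\begin{equation}\label{form: gaps}
\operatorname{dist}(\e_i,J_k)\ge\max\bigl(\e_k,\tfrac12\e_i\bigr)\ \text{ for all }k,\qquad
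\operatorname{dist}(3\e_i,J_k)\ge\e_k\ \text{ for }k\ne i .
\end{equation}
Let $\chi_i(\om)$ be a smooth function with values in $[0,1]$ that is supported in $J_i$ and equals $1$ on $[\frac52\e_i,\frac72\e_i]$. Let $h_i(\rho)\ge0$ be a smooth convex function that vanishes exactly for $\rho\le L_i$ and has slope $\frac12$ for large $\rho$. Keep the metric on the core, and outside it define
\[
g=d\rho^2+n^2d\om^2,\qquad n=\rho-\sum_i\chi_i(\om)h_i(\rho).
\]
The sum is locally finite, $\frac12\rho\le n\le\rho$, and $n$ is concave in $\rho$. So $g$ is smooth and complete, and its curvature $-n_{\rho\rho}/n$ is nonnegative. It agrees with $g_0$ away from the core and the closed set $\bigcup\Omega_i$. From now on $\Cr$ refers to $g$.

Fix a point $q$ with $3\le\rho_q\le4$. Its opposite meridian is at $\om_q^*=\om_q+\frac\pi2$. Let $\delta\in[0,\frac\pi2]$ denote the distance from $\om$ to $\om_q^*$ in $\R/\pi\mathbb Z$. We use two observations.
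\begin{itemize}
\item[(A)] A curve from $q$ to $z$ that meets the core has length at least $(\rho_q-1)+(\rho_z-1)\ge\rho_z+1$.
\item[(B)] A straight half-line from $q$ with $\ka\ge\frac\pi2$ satisfies $\rho\sin\delta\le4$ until it reaches the opposite meridian. In particular, on this part of it $\delta\ge\e_k$ implies $\rho<L_k$.
\end{itemize}

\begin{lem}\label{lem: teeth}
If $\om_q^*=\e_i$, then $q\in\Cr$.
\end{lem}
\begin{proof}
It suffices to show that each of the two straight half-lines $\g$ from $q$ orthogonal to $\p_\rho$ is a ray for $g$. Along $\g$ we have $\rho=(\rho_q^2+s^2)^{1/2}>s$, while $\delta$ decreases to $0$. By (B) and \eqref{form: gaps}, $\g$ misses every $\Omega_k$, so it is a $g$-geodesic. Let $z=\g(s)$, with $s$ so large that $\delta\le\frac14\e_i$ at $z$. Then $\operatorname{dist}(\om_z,J_k)\ge\frac12\e_k$ for all $k$.

Consider a curve from $q$ to $z$. If it misses the core and all the $\Omega_k$, then it has length at least $s$, because $\g$ is minimizing in the flat cone. If it meets the core, then it is longer than $s$ by (A). Suppose that it misses the core and passes through a point $p\in\Omega_k$. We have $g\ge d\rho^2+\frac14\rho^2d\om^2$, and in the latter cone the angle between $p$ and $z$ lies in $[\frac14\e_k,\frac\pi4]$. So the length of the curve is at least
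\[
(\rho_p-4)+\bigl(\rho_z-\rho_p\cos\tfrac{\e_k}4\bigr)\ge\rho_z-4+\tfrac1{64}L_k\e_k^2>\rho_z>s .\qedhere
\]
\end{proof}

\begin{lem}\label{lem: walls}
If $\om_q^*=3\e_i$, then $q\notin\Cr$.
\end{lem}
\begin{proof}
Otherwise there is a ray $\alpha$ from $q$ whose initial angle $\ka$ with $\p_\rho$ is at least $\frac\pi2$. Any point $z$ with $\rho_z\ge8$ is joined to $q$ by a straight segment in $\{\rho\ge3/\sqrt2\}$ whose $g$-length is at most $(16+\rho_z^2)^{1/2}<\rho_z+1$. So by (A) the ray $\alpha$ misses the core. Hence so does the straight half-line with the same initial vector, and $\ka<\pi$.

Let $\tilde\alpha$ be the geodesic with this initial vector for the rotationally symmetric metric $g_i=d\rho^2+(\rho-h_i(\rho))^2d\om^2$. It follows the half-line until $\rho=L_i$, and after that $\rho$ increases to infinity, because $\rho-h_i(\rho)$ is increasing. Along the half-line $\om$ changes by $\ka\ge\frac\pi2$ in total. By the last formula in \eqref{form: geod}, it changes by strictly more along $\tilde\alpha$. So $\tilde\alpha$ reaches the opposite meridian at some first time $s_1$.

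We claim that $g=g_i$ near $\tilde\alpha([0,s_1])$. The points of this arc with $\rho<L_i$ lie in no $\Omega_k$, by (B) and \eqref{form: gaps}, so near them $g=g_0=g_i$. Since $\delta$ decreases along the arc, its points with $\rho\ge L_i$ have $\sin\delta\le4/L_i$. So they lie in the open sector $\delta<\frac12\e_i$, where $\chi_i=1$ and again $g=g_i$. This proves the claim, and hence $\alpha=\tilde\alpha$ on $[0,s_1]$.

The same argument applies to the image of $\tilde\alpha$ under the reflection $\om\mapsto2\om_q-\om$. This image is a second $g$-geodesic of length $s_1$ from $q$ to $\alpha(s_1)$, so $\alpha$ is not a ray.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: comb}]
Let $q_i$ be the point with $\rho=\frac72$ and $\om=\e_i-\frac\pi2$. By Lemma~\ref{lem: teeth} the points $q_i$ and their limit $q_\infty$ lie in $\Cr$. By Lemma~\ref{lem: walls} the meridians $\om=3\e_{i+1}-\frac\pi2$ and $\om=3\e_i-\frac\pi2$ miss $\Cr$ in the annulus $3<\rho<4$, and in this annulus they separate $q_i$ from $q_\infty$. So $\Cr$ is not locally connected at $q_\infty$. A retract of an open subset of a manifold is locally connected, so $\Cr$ is not such a retract.

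It remains to check compactness. For large $\rho$ we have $h_1\ge\frac14\rho$, and so
\[
g\le d\rho^2+\rho^2\bigl(1-\tfrac14\chi_1(\om)\bigr)^2d\om^2 .
\]
The right hand side is a flat cone of total angle $\Lambda<\pi$. The rays from $o$ are the meridians. Two points with the same large value of $\rho$ are joined in that cone by a segment of length at most $2\rho\sin\frac\Lambda4$ that stays at distance at least $\rho/\sqrt2$ from the apex. Since $2\sin\frac\Lambda4<\sqrt2$, Theorem~\ref{thm: main}(iii) applies.
\end{proof}

\section{Planes of nonnegative curvature}\label{sec: nneg}

Suppose that $G_m\ge0$. If $\int_1^\infty m^{-2}=\infty$, then $T\equiv\infty$ and $R_m=0$ by Fact~\ref{fact}(b),(c), and Theorem~\ref{thm: radius} is clear. So assume that the integral is finite. Then $m$ is concave and unbounded, $m'>0$, and $T$ is finite. The function
\[
f(y):=\frac1{m'(m^{-1}(y))},\qquad y\ge0,
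\]
is smooth and non-decreasing, and $f(0)=1$.

By \eqref{form: geod}, along a geodesic with $\dot\theta>0$ the function $r$ is strictly convex and tends to infinity, and $\dot\ka=-m'\dot\theta$. So $\ka$ decreases to $0$ and can serve as a parameter. It follows that the half-geodesic from $q\ne o$ with initial angle $\ka\in(0,\pi)$ has turn angle
\begin{equation}\label{form: Theta}
\Theta(\ka)=\int_0^\ka f\left(\frac{m(r_q)\sin\ka}{\sin u}\right)du .
\end{equation}
Note that $\Theta(\frac\pi2)=T(r_q)$, and that $\Theta$ is increasing on $(0,\frac\pi2]$. It need not be increasing on $[\frac\pi2,\pi)$, and the next lemma serves as a substitute.

\begin{lem}\label{lem: turn}
For every $\psi\in(0,\frac\pi2]$,
\[
\Theta(\pi-\psi)-\pi\ \ge\ \frac{2\psi}{\pi}\,\bigl(T(r_q)-\pi\bigr).
\]
\end{lem}
\begin{proof}
Substituting $f(z)=1+\int_0^zf'(y)\,dy$ in \eqref{form: Theta} gives
\[
\Theta(\ka)-\ka=\int_0^\infty w(\ka,y)f'(y)\,dy,
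\]
where $w(\ka,y)$ is the measure of the set of $u\in(0,\ka)$ with $\sin u<\lambda\sin\ka$, and $\lambda:=m(r_q)/y$. We claim that
\[
w(\pi-\psi,y)\ge\frac{2\psi}\pi\,w\Bigl(\frac\pi2,y\Bigr).
\]
If $\lambda\ge1$, then $w(\frac\pi2,y)=\frac\pi2$ and $w(\pi-\psi,y)\ge\psi$. If $\lambda<1$, then $w(\frac\pi2,y)=\arcsin\lambda$ and $w(\pi-\psi,y)=\arcsin(\lambda\sin\psi)$. The last function vanishes at $\psi=0$. It is concave on $[0,\frac\pi2]$, because its derivative
\[
\left(1-\frac{1-\lambda^2}{1-\lambda^2\sin^2\psi}\right)^{1/2}
\]
is decreasing. The claim follows. Integrating it against $f'\ge0$ gives
\[
\Theta(\pi-\psi)-(\pi-\psi)\ge\frac{2\psi}\pi\Bigl(T(r_q)-\frac\pi2\Bigr),
\]
which is the asserted inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: radius}]
(i) By~\cite[Theorem 1.7]{BCI}, $\Cr_m$ is the set of souls. Also, $q\in\Cr_m$ if and only if some ray from $q$ has initial angle $\ka\ge\frac\pi2$. Necessity follows by testing the definition on $-\p_r$. For sufficiency, use this ray, its mirror image, and the outward meridian.

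Suppose that $T(r_q)\le\pi$. A half-geodesic from $q$ with $0<\ka\le\frac\pi2$ has turn angle $\Theta(\ka)\le\pi$, so it never reaches the opposite meridian. Hence the segments from $q$ to the points of that meridian have $\ka>\frac\pi2$. They subconverge to a ray with $\ka\ge\frac\pi2$, so $q\in\Cr_m$.

Suppose that $T(r_q)>\pi$, and set $\eta=\frac2\pi(T(r_q)-\pi)>0$. For $\psi\in(0,\frac\pi2]$ let $\s_\psi$ be the half-geodesic from $q$ with initial angle $\pi-\psi$. By Lemma~\ref{lem: turn} its turn angle is at least $\pi+\eta\psi$, so by Fact~\ref{fact}(a) it is not a ray. It remains to show that $\tau_q$ is not a ray. Choose $r_1$ with
\[
m(r_1)\ge2m(r_q)\qquad\text{and}\qquad 2m(r_q)\int_{r_1}^\infty m^{-2}<\eta .
\]
For $\s_\psi$ the constant in \eqref{form: geod} is $c=m(r_q)\sin\psi$, so the part of $\s_\psi$ in $\{r\ge r_1\}$ has turn angle at most $\int_{r_1}^\infty2c\,m^{-2}<\eta\psi$. Hence $\s_\psi$ reaches the opposite meridian at a time $s_\psi$ when $r<r_1$, and there it meets its mirror image.

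As $\psi\to0$ the geodesics $\s_\psi$ converge to $\tau_q$. Since $r$ is convex along them, $s_\psi\le r_q+r_1+1$ for small $\psi$. If $s_0$ is a limit point of $s_\psi$ as $\psi\to0$, then $\exp_q$ is not injective on any neighborhood of $s_0\dot\tau_q(0)$. So $\tau_q(s_0)$ is conjugate to $q$, and $\tau_q$ is not a ray. Thus $q\notin\Cr_m$.

(ii) By \eqref{form: Theta},
\[
T(x)=\int_0^{\pi/2}f\bigl(m(x)/\sin u\bigr)\,du .
\]
So $T$ is non-decreasing, and it is continuous by dominated convergence. By (i), $T(R_m)=\pi$. If $T(x_1)=T(x_2)=\pi$ with $x_1<x_2$, then $f(tm(x_1))=f(tm(x_2))$ for all $t\ge1$. So $f$ is constant on $[m(x_1),\infty)$, and $T\equiv\pi$ on $[x_1,\infty)$. By (i) this contradicts $R_m<\infty$.

(iii) As $m'(0)=1$, we may assume that $R_m>0$. If $m'(R_m)\le\frac12$, then $f\ge2$ on $[m(R_m),\infty)$, and $T(R_m)=\pi$ forces $f\equiv2$ there. Again $T\equiv\pi$ on a half-line, which is impossible. The last assertion holds because $m'$ is non-increasing.
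\end{proof}

\section{Von Mangoldt planes}\label{sec: vm}

Let $M_m$ be a von Mangoldt plane with $\Cr_m\ne\{o\}$. By Fact~\ref{fact}(c), $m^{-2}$ is integrable at infinity and $m(\infty)=\infty$. Hence the set
\[
E=\{x>0: m'(x)>0\text{ and }m(r)>m(x)\text{ for all }r>x\}
\]
is open, and it is exactly the set where $T$ is finite. We show that once $T$ stops increasing it never increases again. The tool is Sturm comparison along nearby geodesics, which also underlies the study of the cut locus in~\cite{Ele, Tan}.

For $x>0$ let $\g_x$ be the half-geodesic that starts at the point $r=x$, $\theta=0$ in the direction $\p_\theta$. Let $r(x,s)$, $\theta(x,s)$ be the coordinates of $\g_x(s)$. The field $\p_\theta/m$ is parallel along meridians. So the variation field $\p_x\g_x$ equals $j$ times the unit normal $\sin\ka\,\p_r-\cos\ka\,\p_\theta/m$, where $j=j(x,s)$ solves
\[
j_{ss}+G_m(r(x,s))\,j=0,\qquad j(x,0)=1,\qquad j_s(x,0)=0 .
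\]
Thus
\begin{equation}\label{form: var}
\p_xr=j\sin\ka,\qquad \p_x\theta=-\frac{j\cos\ka}{m},\qquad\text{where }\ \sin\ka=\frac{m(x)}{m(r(x,s))}>0 .
\end{equation}
Let $P$ be the set of $x\in E$ such that $j(x,s)>0$ for all $s\ge0$.

\begin{lem}\label{lem: derivative}
$T$ is continuously differentiable on $E$. On $E\setminus P$ we have $T'>0$, and for $x\in P$
\[
T'(x)=-\left(m'(x)\int_0^\infty j(x,s)^{-2}ds\right)^{-1}\le0,
\]
where the right hand side is $0$ if the integral diverges.
\end{lem}
\begin{proof}
Let $x\in E$. Then $r(x,s)$ increases to infinity with $s$, and by continuity it does so locally uniformly in $x$. Up to sign, the normal component of the Killing field $\p_\theta$ along $\g_x$ is
\[
k:=m\cos\ka=\sqrt{m^2-m^2(x)} .
\]
So $k$ solves the same Jacobi equation as $j$. It is positive for $s>0$, and by \eqref{form: geod} it has $k(0)=0$ and $k_s(0)=m'(x)$. Since the Wronskian is constant,
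\begin{equation}\label{form: wronskian}
\left(\frac jk\right)_s=-\frac{m'(x)}{k^2},\qquad\text{and}\qquad
\left(\frac kj\right)_s=\frac{m'(x)}{j^2}\ \text{ where }j\neq0 .
\end{equation}
As $s\to\infty$ we have $k/m\to1$ and
\[
\int_s^\infty k^{-2}ds=\int_{r(x,s)}^\infty\frac{m\,dr}{(m^2-m^2(x))^{3/2}}\to0,
\]
both locally uniformly in $x$. So $j/k$ strictly decreases to a finite limit $L(x)$, and $\p_x\theta=-(j/k)(k/m)^2$ converges to $-L(x)$ locally uniformly. As $\theta(x,s)\to T(x)$, we conclude that $T$ is $C^1$ with $T'=-L$. If $j$ has a zero, then $L<0$. If it has none, then the second formula in \eqref{form: wronskian} gives $1/L=m'(x)\int_0^\infty j^{-2}$.
\end{proof}

\begin{lem}\label{lem: sturm}
If $x_0\in P$ and $x>x_0$, then $x\in P$. If in addition $G_m$ is negative somewhere, then $T'(x)<0$.
\end{lem}
\begin{proof}
Write $j_0=j(x_0,\cdot)$ and $j=j(x,\cdot)$. The function $W=j_sj_0-j\,(j_0)_s$ vanishes at $s=0$ and satisfies
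\begin{equation}\label{form: W}
W_s=\bigl(G_m(r(x_0,s))-G_m(r(x,s))\bigr)\,j\,j_0 .
\end{equation}
Fix $S>0$. Suppose that $j(x,\cdot)$ has a zero in $[0,S]$ for some $x>x_0$, and take the smallest such $x$. Then $j\ge0$ on $[x_0,x]\times[0,S]$, so $r(x,s)\ge r(x_0,s)$ on $[0,S]$ by \eqref{form: var}. As $G_m$ is non-increasing, \eqref{form: W} gives $W\ge0$ on $[0,S]$. So $j/j_0$ is non-decreasing there, and $j\ge j_0>0$, which is a contradiction.

Hence $j(x,s)>0$ for all $x\ge x_0$ and $s\ge0$. By \eqref{form: var}, $r(x,s)>r(x_0,s)$ for $x>x_0$. So $\g_x$ is unbounded, $x\in E$ by Fact~\ref{fact}(b), and $x\in P$.

For the second claim it suffices, by Lemma~\ref{lem: derivative}, to show that $\int_0^\infty j^{-2}$ is finite. The function $W$ is non-decreasing. If $W(S)>0$ for some $S$, then $(j_0/j)_s=-W/j^2$ gives
\[
W(S)\int_S^\infty j^{-2}\le \frac{j_0(S)}{j(S)}<\infty .
\]
If $W\equiv0$, then by \eqref{form: W} the monotone function $G_m$ is constant on each interval $[r(x_0,s),r(x,s)]$. The left endpoints run over $[x_0,\infty)$, so $G_m$ is constant on $[x_0,\infty)$. This constant is negative, say $-\lambda^2$. Then $j=\cosh\lambda s$, and again the integral is finite.
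\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: two}]
By Fact~\ref{fact}(d), the set $Z=\{x>0:T(x)>\pi\}$ is the complement of $r(\Cr_m)$ in $[0,\infty)$, so it is open and nonempty. By Fact~\ref{fact}(c),(e), the numbers $R=\inf Z$ and $R'=\sup Z$ are positive and finite. Let $b>0$ be a point outside $Z$, so that $b\in E$.

If $b\in P$, then by Lemma~\ref{lem: sturm} the function $T$ is strictly decreasing on $[b,\infty)$. Hence $b\ge R'$.

If $b\notin P$, then by the same lemma $(0,b]$ is disjoint from $P$. Let $(a,b]$ be the largest interval of this form contained in $E$. By Lemma~\ref{lem: derivative}, $T$ is strictly increasing on it, so it is disjoint from $Z$. If $a>0$, then $a\notin Z$ because $Z$ is open. So $a$ lies in the open set $E$, contrary to maximality. Thus $T$ is strictly increasing on $(0,b]$, and $b\le R$.

It follows that $Z=(R,R')$, which is the asserted description of $\Cr_m$. Since $T$ is continuous on the open set $E$, which contains $R$ and $R'$, we have $T(R)=T(R')=\pi$. Applying the two cases above to $b=R$ and $b=R'$ shows that $R\notin P$ and $R'\in P$. So $T<\pi$ on $(0,R)$ and on $(R',\infty)$, and there are no other solutions.

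Finally, for any von Mangoldt plane not covered by this argument, $\Cr_m$ is $\{o\}$, or $M_m$, or else $G_m\ge0$ and $\Cr_m$ is a ball. In each case it is connected.
\end{proof}

\end{document}
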